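\documentclass[final,3p,times]{elsarticle}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}
\biboptions{sort&compress}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\id}{\operatorname{id}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\B}{\mathbf B}
\newcommand{\T}{\mathbf P}
\newcommand{\Pl}{\mathcal P}
\newcommand{\V}{\mathcal V}
\newcommand{\dn}{\mathord{\downarrow}}
\newcommand{\up}{\mathord{\uparrow}}
\newcommand{\Up}{\mathord{\Uparrow}}
\newcommand{\eps}{\varepsilon}

\journal{Preprint}

\begin{document}

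\begin{frontmatter}

\title{Towers of finite posets generate the FS-domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a structure theorem for FS-domains which replaces the refuted conjecture that they are retracts of bifinite domains. To each inverse sequence of finite posets $P_n$ we attach an explicit domain of formal balls. The countably based FS-domains are exactly the retracts of these domains. The RB-domains among them are exactly those with a representation in which $P_n$ has height $o(2^n)$, and $o$ cannot be replaced by $O$. It follows that every countably based FS-domain is a retract of one whose Lawson topology has dimension at most one, whereas dimension zero gives precisely the RB-domains. We also show that the Plotkin powerdomain of every FS-domain is an RB-domain, so the conjecture becomes true when nondeterministic maps are allowed. It remains false when probabilistic maps are allowed. From a Banach space without the approximation property we construct an FS-domain which, like its probabilistic powerdomain, cannot be obtained by products, retracts and bilimits from finite posets, cone domains, formal balls of metric spaces and probabilistic powerdomains of finite posets.
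\end{abstract}

\end{frontmatter}

\section{Introduction}

Jung showed that the FS-domains form one of the two maximal Cartesian closed full subcategories of pointed domains \cite{Jung1990}. Their definition asserts that certain self-maps exist, but does not say how such a domain is built. The conjecture that every FS-domain is an RB-domain would have supplied the answer: start from finite posets, and take bilimits and retracts.

Chen, Kou and Lyu refuted the conjecture with Lawson's disc domain \cite{CKLdisc}. Chen then proved that Keimel's cone domain $D_C$ \cite{Keimel2009}, which is always FS, is RB exactly when the cone $C$ is simplicial \cite{ChenCone}, and Abbadini gave a further counterexample \cite{Abbadini}. The class FS has meanwhile gained in importance. Chen, Kou and Lyu found inside it a Cartesian closed category $\omega\mathbf{FVA}$ closed under the subprobabilistic powerdomain $\V$ \cite{CKLfva}, and Xi, Shen and Zhao proved that FS itself is closed under $\V$ \cite{XSZ}. This leaves the question which the conjecture was meant to settle. From what are FS-domains built, and what distinguishes the RB-domains among them?

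We answer both parts in terms of finite posets. A \emph{tower} $\T$ is a sequence
\[
        P_0\longleftarrow P_1\longleftarrow P_2\longleftarrow\cdots
\]
of finite posets and monotone surjections, with $P_0$ a singleton. In contrast with the bifinite case, the maps need not have adjoints. On the inverse limit $X_\T$ put
\[
        d(\xi,\eta)=\inf\{2^{-n}:\xi_n\leq\eta_n\}.
\]
Let $\B(\T)$ be the set $X_\T\times[0,\infty)$ with the order
\[
        (\xi,r)\leq(\eta,s)\quad\Longleftrightarrow\quad d(\xi,\eta)\leq r-s
\]
and with a least element adjoined. A \emph{tower representation} of a dcpo $D$ consists of a tower $\T$ and Scott-continuous maps $\sigma:D\to\B(\T)$ and $\rho:\B(\T)\to D$ such that $\rho\sigma=\id_D$ and $\sigma(D)\subseteq X_\T\times\{0\}$. The \emph{height} $\hgt P$ of a finite poset is the largest number of strict inequalities in a chain of $P$.

\begin{theorem}\label{thm:main}
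Let $D$ be a pointed dcpo.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $D$ is a countably based FS-domain if and only if it is a retract of $\B(\T)$ for some tower $\T$, if and only if it has a tower representation.
\item $D$ is a countably based RB-domain if and only if it has a tower representation with $\hgt P_n=o(2^n)$.
\item Some FS-domain which is not RB has a tower representation with $\hgt P_n=O(2^n)$.
\end{enumerate}
\end{theorem}

Arbitrary FS-domains are bilimits of countably based ones, so the theorem describes the whole class (Corollary~\ref{cor:generate}). It also shows that the conjecture fails by exactly one topological dimension (Corollary~\ref{cor:dimension}).

Lawson proved that the formal balls of a compact metric space form an FS-domain \cite{Lawson2008}, and Goubault-Larrecq treated quasi-metric spaces \cite{GLballs}. The new content of (a) is the converse. Earlier descriptions of FS-domains use quasi-uniformities \cite{JungSunderhauf}, powerdomains \cite{Heckmann2001} or approximation spaces \cite{WuXu}, and retain an approximate identity as part of the data. A tower has no such condition to satisfy. A characterization of RB-domains of a different kind, by continuity of function spaces, is given in \cite{ChenFunction}.

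Our second result says that nondeterminism removes the difference between the two classes.

\begin{theorem}\label{thm:plotkin}
The Plotkin powerdomain $\Pl(D)$ of every pointed FS-domain $D$ is an RB-domain.
\end{theorem}

The closest earlier work is Heckmann's characterization of FS-domains by finite-valued maps into the upper or the lower powerdomain \cite{Heckmann2001}. Our proof constructs separating maps of both kinds, with values confined to an order interval, and stacks one on top of the other.

The last result shows that probability does not have the same effect, and that the familiar geometric examples cannot take the place of towers in Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:wild}
Let $\mathcal G$ be the smallest class of domains which is closed under finite products, retracts and bilimits, and which contains the finite pointed posets, the cone domains $D_C$, the formal-ball domains of complete metric spaces, and $\V(P)$ for all finite posets $P$. There is a countably based FS-domain $D$ such that neither $D$ nor $\V(D)$ belongs to $\mathcal G$.
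\end{theorem}

The idea behind Theorem~\ref{thm:main} is to interpolate, as in Urysohn's lemma, a real-indexed chain of maps $\varphi_t$ between $\bot$ and $\id_D$. Finite separation then lets us encode a point $x$, up to a shift of $2^{-n}$ along this chain, by an element of a finite poset. The retraction sends the ball of radius $r$ around the code of $x$ to $\varphi_r(x)$. For Theorem~\ref{thm:wild} we follow \cite{CKLdisc,ChenCone} in testing monotone maps against derivatives of a smooth density. We do so in infinite dimension, where the resulting linear operators contradict Enflo's theorem.

Section~\ref{sec:prelim} collects the preliminaries. Sections~\ref{sec:towers}, \ref{sec:plotkin} and~\ref{sec:obstruction} contain the three constructions. Section~\ref{sec:proofs} assembles the main theorems and draws their consequences.

\section{Domain-theoretic and metric preliminaries}\label{sec:prelim}

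Our terminology is that of \cite{AJ1994,Gierz2003}. Every dcpo has a least element $\bot$, which maps need not preserve. A \emph{domain} is a continuous dcpo, and retracts are Scott-continuous. We write $\Up a=\{x:a\ll x\}$.

A finite set $M\subseteq D$ \emph{separates} a self-map $f$ from a self-map $g$ if for every $x$ there is $m\in M$ with $f(x)\leq m\leq g(x)$. An \emph{FS-domain} is a dcpo whose identity is the supremum of a directed family $(u_i)$ of Scott-continuous maps, each separated from the identity by a finite set. We call $(u_i)$ an \emph{approximate identity}. A \emph{deflation} is a finite-valued Scott-continuous map below the identity. We regard $D$ as the \emph{bilimit} of the images of any directed family of Scott-continuous idempotents with supremum $\id_D$.

\begin{theorem}[{\cite{Jung1989,Jung1990}; see \cite[Chapter~4]{AJ1994}}]\label{thm:jung}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
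\item If a Scott-continuous map $u$ is separated from the identity by a finite set, then $u(x)\ll x$ for all $x$.
\item FS-domains are Lawson-compact domains, and algebraic FS-domains are bifinite.
\item FS-domains are closed under retracts, function spaces and bilimits. The first two operations preserve the existence of a countable basis.
\item A dcpo is an RB-domain, that is, a retract of a bifinite domain, if and only if its identity is a directed supremum of deflations.
\end{enumerate}
\end{theorem}

\begin{lemma}[Separation]\label{lem:separation}
If $D$ is an FS-domain and $f\ll g$ in $[D\to D]$, then a finite set separates $f$ from $g$.
\end{lemma}

\begin{proof}
Since $g=\sup_i gu_i$, we have $f\leq gu_i$ for some $i$. If $M$ separates $u_i$ from the identity, then $g(M)$ separates $f$ from $g$.
\end{proof}

For a finite-valued monotone map $k$ on a domain, put $k^\circ(x)=\sup_{y\ll x}k(y)$. This map is Scott-continuous and finite-valued. It lies below $k$ and above every Scott-continuous map below $k$. The following criterion is standard.

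\begin{lemma}[Local criterion]\label{lem:local}
Let $L$ be a domain. Suppose that for every finite set of pairs $a_i\ll b_i$ there is a finite-valued monotone map $r\leq\id_L$ with $a_i\leq r(b_i)$ for all $i$. Then $L$ is an RB-domain.
\end{lemma}

\begin{proof}
Interpolating $a_i\ll c_i\ll b_i$, using the pairs $(a_i,c_i)$ and passing to $r^\circ$, we may take $r$ to be a deflation. Using both $(a_i,c_i)$ and $(c_i,b_i)$, we even obtain $a_i\leq r^2(b_i)$. Given deflations $r_1,r_2$, apply this to the pairs $r_j(m)\ll m$ with $m\in r_j(L)$ and $j=1,2$. Then $r^2(x)\geq r^2(r_j(x))\geq r_j^2(x)$. So the squares of deflations form a directed family, and its supremum is $\id_L$.
\end{proof}

A \emph{quasi-metric} on $X$ is a map $d:X\times X\to[0,\infty)$ satisfying the triangle inequality, such that $d^s(x,y)=\max\{d(x,y),d(y,x)\}$ is a metric. We give $X$ the topology of $d^s$, for which $d$ is continuous. The poset $\B(X)$ of \emph{formal balls} is $X\times[0,\infty)$, ordered by
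\[
        (x,r)\leq(y,s)\quad\Longleftrightarrow\quad d(x,y)\leq r-s,
\]
with $\bot$ adjoined. For a complete metric space it is a domain \cite{EdalatHeckmann}.

For a tower $\T$, the indices $n$ with $\xi_n\leq\eta_n$ form an initial segment containing $0$. Hence the function $d$ of the introduction is a quasi-metric, and $d^s$ induces the profinite topology. Thus $X_\T$ is compact and zero-dimensional, and $\B(\T)=\B(X_\T)$.

\begin{lemma}[{Ball domains; cf.\ \cite{Lawson2008,GLballs}}]\label{lem:balls}
Let $X$ be a compact quasi-metric space.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every directed set of balls has a supremum and converges to it in $X\times[0,\infty)$. Moreover, $(x,r)\ll(y,s)$ if and only if $d(x,y)<r-s$.
\item A monotone map $f$ from $\B(X)$ to a dcpo is Scott-continuous if $f(x,r)=\sup_{r'>r}f(x,r')$ for all $x,r$.
\item $\B(X)$ is a countably based FS-domain. With its Lawson topology it is the one-point compactification of $X\times[0,\infty)$.
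\end{enumerate}
\end{lemma}

\begin{proof}
A directed set of balls has a cofinal part in a compact set $X\times[0,r_0]$. The order is closed, so every cluster point is the supremum, and convergence follows. The set $\{(y,s):d(x,y)<r-s\}$ is an open upper set inside $\up(x,r)$, so its elements are way above $(x,r)$. The converse follows from $(y,s)=\sup_{s'>s}(y,s')$. This proves (i), and (ii) follows because $(x,r')\ll(x,r)$ for $r'>r$.

Let $u_n(x,r)=(x,r+1/n)$ if $r<n$, and let $u_n$ be $\bot$ elsewhere. By (ii) these maps are Scott-continuous, and they increase to the identity. Let $F\subseteq X$ be finite and $1/(3n)$-dense. Given $(x,r)$ with $r<n$, choose $m\in F$ with $d^s(x,m)\leq1/(3n)$, and a multiple $s$ of $1/(3n)$ in $[r+1/(3n),r+2/(3n)]$. Then $u_n(x,r)\leq(m,s)\leq(x,r)$, and only finitely many balls $(m,s)$ occur. So $\B(X)$ is an FS-domain. The balls with rational radius and centre in a countable dense set form, with $\bot$, a basis.

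In the one-point compactification the sets $\Up(x,r)$ are open and the sets $\up(x,r)$ are compact. This compact topology therefore refines the Lawson topology, which is Hausdorff. Hence the two coincide.
\end{proof}

\section{Representation by towers}\label{sec:towers}

\subsection{Scales and codings}

\begin{definition}\label{def:coding}
A \emph{scale} on a dcpo $D$ is a decreasing family $(\varphi_t)_{t\geq0}$ in $[D\to D]$ such that
\[
        \varphi_0=\id_D,\qquad \varphi_1=\bot,\qquad \varphi_s=\sup_{t>s}\varphi_t\quad(s\geq0).
\]
A \emph{coding} of the scale consists of a tower $\T$ and Scott-continuous surjections $q_n:D\to P_n$ which commute with the maps of the tower and satisfy
\begin{equation}\label{eq:coding}
        q_n(x)\leq q_n(y)\quad\Longrightarrow\quad
        \varphi_{s+2^{-n}}(x)\leq\varphi_s(y)\quad\text{for all }s\geq0.
\end{equation}
\end{definition}

For $n=0$, condition \eqref{eq:coding} holds automatically.

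\begin{lemma}[Coding lemma]\label{lem:coding}
If a scale on $D$ has a coding with tower $\T$, then $D$ has a tower representation with tower $\T$.
\end{lemma}

\begin{proof}
For each $n$ and $p\in P_n$, choose $x_{n,p}\in D$ with $q_n(x_{n,p})=p$. For $\xi\in X_\T$, write $\xi^n=x_{n,\xi_n}$. Then $q_k(\xi^n)=\xi_k$ for $k\leq n$. Applying \eqref{eq:coding} to $\xi^n$ and $\xi^{n+1}$ gives
\[
        \varphi_{r+2^{1-n}}(\xi^n)\leq\varphi_{r+2^{-n}}(\xi^{n+1}).
\]
We may therefore define $\rho(\bot)=\bot$ and
\[
        \rho(\xi,r)=\sup_n\varphi_{r+2^{1-n}}(\xi^n).
\]
This is decreasing in $r$, and exchanging suprema gives
\begin{equation}\label{eq:right}
        \rho(\xi,r)=\sup_{r'>r}\rho(\xi,r').
\end{equation}

If $\xi_k\leq\eta_k$, then $q_k(\xi^n)\leq q_k(\eta^n)$ for all $n\geq k$. By \eqref{eq:coding},
\begin{equation}\label{eq:step}
        \rho(\xi,s+2^{-k})\leq\rho(\eta,s)\qquad(s\geq0).
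\end{equation}
Now let $(\xi,r)\leq(\eta,s)$. If $d(\xi,\eta)=2^{-k}$, then $\xi_k\leq\eta_k$ and $r\geq s+2^{-k}$, so \eqref{eq:step} gives $\rho(\xi,r)\leq\rho(\eta,s)$. If $d(\xi,\eta)=0$, then \eqref{eq:step} holds for every $k$, and \eqref{eq:right} gives the same conclusion. Thus $\rho$ is monotone. By \eqref{eq:right} and Lemma~\ref{lem:balls}(ii), it is Scott-continuous.

Define $\sigma(x)=((q_n(x))_n,0)$. This map is monotone. If $x=\sup_ix_i$ is a directed supremum, then for each $n$ we have $q_n(x_i)=q_n(x)$ eventually. Hence $\sigma(x_i)$ converges to $\sigma(x)$, which is its supremum by Lemma~\ref{lem:balls}(i).

Finally, let $\xi=(q_n(x))_n$. Since $q_n(\xi^n)=q_n(x)$, two applications of \eqref{eq:coding} give
\[
        \varphi_{3\cdot2^{-n}}(x)\leq\varphi_{2^{1-n}}(\xi^n)\leq\varphi_{2^{-n}}(x).
\]
Taking suprema over $n$ yields $\rho\sigma(x)=x$.
\end{proof}

\subsection{Codings of FS-domains}

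\begin{proposition}\label{prop:FScoding}
Every countably based FS-domain $D$ carries a scale with a coding.
\end{proposition}

\begin{proof}
The domain $[D\to D]$ is countably based, so $\id_D$ is the supremum of a sequence
\[
        \bot=\psi_1\ll\psi_{1/2}\ll\psi_{1/4}\ll\cdots .
\]
Put $\psi_t=\bot$ for $t\geq1$. By repeated interpolation, define $\psi_t$ for every dyadic $t>0$ so that $\psi_t\ll\psi_s$ whenever $t>s$. Let
\[
        \varphi_s=\sup\{\psi_t:t>s,\ t\text{ dyadic}\}.
\]
This is a scale. If $t>s$, choose dyadic numbers $s<a<b<t$. Then $\varphi_t\leq\psi_b\ll\psi_a\leq\varphi_s$, so $\varphi_t\ll\varphi_s$.

Let $(u_i)$ be an approximate identity. Fix $n\geq1$ and put $N=2^{n+1}$. For $0\leq j\leq N$,
\[
        \varphi_{(j+1)/N}\ll\varphi_{j/N}=\sup_i\varphi_{j/N}\,u_i^2 .
\]
By directedness, one map $u=u_i$ satisfies $\varphi_{(j+1)/N}\leq\varphi_{j/N}\,u^2$ for all these $j$. Given $s\in[0,1]$, take $j=\lceil Ns\rceil$. Then $s\leq j/N$ and $(j+1)/N\leq s+2^{-n}$, whence
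\[
        \varphi_{s+2^{-n}}\leq\varphi_s\,u^2 .
\]
For $s>1$ this inequality is trivial.

Let $M_n$ be a finite set separating $u$ from the identity. For each $x$, separation at the point $u(x)$ gives $m\in M_n$ with $u^2(x)\leq m\leq u(x)\ll x$. Therefore
\begin{equation}\label{eq:witness}
        m\ll x\quad\text{and}\quad\varphi_{s+2^{-n}}(x)\leq\varphi_s(m)\quad\text{for all }s\geq0.
\end{equation}
Enlarging the sets, we may assume $\{\bot\}=M_0\subseteq M_1\subseteq\cdots$. Define
\[
        q_n(x)=\{m\in M_n:m\ll x\},\qquad P_n=q_n(D),
\]
and order $P_n$ by inclusion. The maps $S\mapsto S\cap M_n$ make $(P_n)$ a tower. Each $q_n$ is Scott-continuous because the sets $\Up m$ are Scott-open. If $q_n(x)\subseteq q_n(y)$, then the element $m$ in \eqref{eq:witness} lies below $y$. This proves \eqref{eq:coding}.
\end{proof}

\subsection{Heights and the RB property}

\begin{proposition}\label{prop:RBcoding}
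Every countably based RB-domain $D$ carries a scale with a coding such that $\hgt P_n\leq n$.
\end{proposition}

\begin{proof}
Each member of a sequence way below $\id_D$ lies below a deflation. So there are deflations $\bot=r_0\leq r_1\leq\cdots$ with supremum $\id_D$. Put $q_n(x)=(r_0(x),\ldots,r_n(x))$, and let $P_n=q_n(D)$ carry the componentwise order. Forgetting the last coordinate makes $(P_n)$ a tower. Repeating a deflation does not change the isomorphism type of $P_n$. By repeating each one often enough, we arrange that $\hgt P_n\leq n$.

Put $\varphi_0=\id_D$. For $t>0$, put $\varphi_t=r_k$, where $k\geq0$ is least with $2^{-k}\leq t$. This is a scale. Each $\varphi_{s+2^{-n}}$ is one of $r_0,\ldots,r_n$. So $q_n(x)\leq q_n(y)$ implies $\varphi_{s+2^{-n}}(x)\leq\varphi_{s+2^{-n}}(y)\leq\varphi_s(y)$.
\end{proof}

\begin{proposition}\label{prop:short}
If $D$ has a tower representation with $\liminf_n2^{-n}\hgt P_n=0$, then $D$ is an RB-domain.
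\end{proposition}

\begin{proof}
As a retract of $\B(\T)$, the dcpo $D$ is a domain. Write $\sigma(x)=(\xi(x),0)$. Each map $x\mapsto\xi_n(x)$ is monotone. Fix $n$, and put $\delta=2^{-n}$ and $H=\hgt P_n$. For $p\in P_n$, let $\lambda(p)=\hgt(\up p)$, and choose $\zeta^p\in X_\T$ with $n$-th coordinate $p$. Set
\[
        b(p)=\bigl(\zeta^p,(\lambda(p)+1)\delta\bigr).
\]
If $p<p'$, then $d(\zeta^p,\zeta^{p'})\leq\delta\leq(\lambda(p)-\lambda(p'))\delta$. So $b:P_n\to\B(\T)$ is monotone. For $p=\xi_n(x)$ we have $d^s(\xi(x),\zeta^p)\leq\delta$, and hence
\[
        \bigl(\xi(x),(H+2)\delta\bigr)\leq b(p)\leq\bigl(\xi(x),0\bigr).
\]
Thus $r(x)=\rho(b(\xi_n(x)))$ is a finite-valued monotone map with
\[
        \rho\bigl(\xi(x),(H+2)\delta\bigr)\leq r(x)\leq x.
\]
Now $x=\sup_{t>0}\rho(\xi(x),t)$, and $(H+2)\delta$ can be made arbitrarily small. Lemma~\ref{lem:local} applies.
\end{proof}

For a closed, convex, pointed and generating cone $C$ in a finite-dimensional space, $D_C$ is $-C$ with the order $x\leq y\Leftrightarrow y-x\in C$ and with $\bot$ adjoined. It is an FS-domain, directed suprema in $-C$ are Euclidean limits, and it is RB if and only if $C$ is generated by a basis \cite{ChenCone}.

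\begin{example}[The threshold is sharp]\label{ex:square}
Let $C=\{p\in\R^3:p_0\geq\max(|p_1|,|p_2|)\}$ and $e=(1,0,0)$. This cone has four extreme rays, so $D_C$ is not RB. Put
\[
        D^k=\{p\in-C:p_0>-k\}\cup\{\bot\}.
\]
Sending everything outside $D^k$ to $\bot$ gives Scott-continuous retractions of $D_C$ onto $D^k$ which increase to the identity. All the $D^k$ are isomorphic by dilation. Hence $D^1$ is an FS-domain. It is not RB, since otherwise Lemma~\ref{lem:local} would apply to $D_C$.

Let $\varphi_t(p)=p-te$ if this point lies in $D^1$, and let $\varphi_t$ be $\bot$ elsewhere. This is a scale on $D^1$. Let $\ell_1,\ldots,\ell_4$ be the functionals $p_0\pm p_1$ and $p_0\pm p_2$, which define the order. For $n\geq1$ put
\[
        q_n(p)=\bigl(\lceil2^n\ell_i(p)\rceil\bigr)_{i=1}^4,\qquad q_n(\bot)=\bot,
\]
and order $P_n=q_n(D^1)$ componentwise, with $\bot$ least. Let $q_0$ be constant. The ceiling function is left-continuous, so $q_n$ is Scott-continuous. The maps $k\mapsto\lceil k/2\rceil$ induce a tower. If $q_n(p)\leq q_n(p')$ with $p\neq\bot$, then $p-2^{-n}e\leq p'$, which gives \eqref{eq:coding}. Each $\ell_i$ takes values in $(-2,0]$ on $D^1\setminus\{\bot\}$, so $\hgt P_n\leq2^{n+3}$.
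\end{example}

\section{The Plotkin powerdomain}\label{sec:plotkin}

The Plotkin powerdomain $\Pl(D)$ is the free dcpo over $D$ with a Scott-continuous, associative, commutative and idempotent operation $\cup$ \cite[Chapter~6]{AJ1994}. Let $\eta:D\to\Pl(D)$ be the unit. For a nonempty finite set $F\subseteq D$, write $\eta[F]=\bigcup_{x\in F}\eta(x)$. If $D$ is a domain, then $\Pl(D)$ is a domain with these elements as a basis.

We have $\eta[F]\leq\eta[G]$ whenever every element of $F$ is below some element of $G$ and every element of $G$ is above some element of $F$. Every Scott-continuous map $k:D\to\Pl(D)$ extends uniquely to a Scott-continuous homomorphism $k^\dagger$ on $\Pl(D)$. The map $k\mapsto k^\dagger$ is Scott-continuous, and $\eta^\dagger=\id$.

\begin{proposition}\label{prop:kernel}
Let $D$ be an FS-domain and let $f\ll\id_D$ in $[D\to D]$. There is a finite-valued Scott-continuous map $k:D\to\Pl(D)$ with $\eta f\leq k\leq\eta$.
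\end{proposition}

\begin{proof}
Interpolate $f\ll a\ll b\ll\id_D$. By Lemma~\ref{lem:separation}, some finite set $N$ separates $a$ from $b$. Put $L=|N|$, and interpolate two chains
\[
        f=g_0\ll g_1\ll\cdots\ll g_{L+1}\leq a,\qquad
        b=h_0\ll h_1\ll\cdots\ll h_L\leq\id_D .
\]
Let $M$ be a finite set separating every pair of consecutive maps in either chain. Put $c(x)=N\cap\dn b(x)$ and $j(x)=|c(x)|$. Then $c$ is monotone and $1\leq j(x)\leq L$. Define
\begin{align*}
 A(x)&=\{m\in M: g_{j(x)}(x)\leq m,\text{ and }m\leq n\text{ for some }n\in c(x)\},\\
 B(x)&=\{m\in M: m\leq h_{j(x)}(x),\text{ and }n\leq m\text{ for all }n\in c(x)\}.
\end{align*}
Choose $m_x,m'_x\in M$ with
\[
        g_{j(x)}(x)\leq m_x\leq g_{j(x)+1}(x),\qquad
        h_{j(x)-1}(x)\leq m'_x\leq h_{j(x)}(x).
\]
We have $m_x\leq a(x)$, and $a(x)$ lies below an element of $c(x)$, so $m_x\in A(x)$. We have $m'_x\geq b(x)$, so $m'_x\in B(x)$. Every element of $A(x)$ is below every element of $B(x)$, and both sets lie between $f(x)$ and $x$.

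Let $x\leq y$. If $j(x)=j(y)$, then $c(x)=c(y)$, and hence $A(y)\subseteq A(x)$ and $B(x)\subseteq B(y)$. If $j(x)<j(y)$, then
\[
        m_x\leq g_{j(y)}(y)\qquad\text{and}\qquad h_{j(x)}(x)\leq m'_y .
\]
So $m_x$ is below all of $A(y)$, and $m'_y$ is above all of $B(x)$. In both cases, every element of $A(y)$ is above some element of $A(x)$, and every element of $B(x)$ is below some element of $B(y)$.

Since the sets $A$ lie below the sets $B$, it follows that every element of $A(y)\cup B(y)$ is above some element of $A(x)$, and every element of $A(x)\cup B(x)$ is below some element of $B(y)$. Thus
\[
        k_0(x)=\eta[A(x)\cup B(x)]
\]
is monotone. It is finite-valued and satisfies $\eta f\leq k_0\leq\eta$. Take $k=k_0^\circ$.
\end{proof}

\section{An infinite-dimensional obstruction}\label{sec:obstruction}

Recall that $\V(D)$ is the dcpo of continuous subprobability valuations on $D$. The functor $\V$ is locally continuous. If $D$ is a domain, then $\V(D)$ is a domain with the simple valuations as a basis, and $p'\delta_a\ll p\,\delta_b$ whenever $p'<p$ and $a\ll b$ \cite{Jones1990}.

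\subsection{Rectifiable domains}

We first isolate a property shared by all members of $\mathcal G$. Informally, a single real function measures how far a point has moved upward.

\begin{definition}\label{def:gauge}
A \emph{gauge} on a domain $L$ consists of a decreasing family $(g_t)_{t\in[0,1]}$ of monotone maps $g_t\leq\id_L$ and a bounded monotone function $w:L\to\R$ such that
\begin{equation}\label{eq:gauge}
        x\leq y,\quad\delta=w(y)-w(x),\quad0\leq t\leq1-\delta
        \quad\Longrightarrow\quad g_{t+\delta}(y)\leq g_t(x).
\end{equation}
We call $L$ \emph{rectifiable} if, for every finite set of pairs $a_i\ll b_i$, some gauge satisfies $a_i\leq g_1(b_i)$ for all $i$.
\end{definition}

\begin{lemma}\label{lem:rectifiable}
If the identity of a domain $D$ is a directed supremum of maps which factor Scott-continuously through rectifiable domains, then $D$ is rectifiable. Every member of $\mathcal G$ is rectifiable.
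\end{lemma}

\begin{proof}
Given pairs $a_i\ll b_i$ in $D$, choose a factorization $\beta\alpha\leq\id_D$ through a rectifiable $L$ with $a_i\ll\beta\alpha(b_i)$ for all $i$. Choose $c_i\ll\alpha(b_i)$ with $a_i\leq\beta(c_i)$, and a gauge on $L$ with $c_i\leq g_1(\alpha(b_i))$. Then $(\beta g_t\alpha,w\alpha)$ is a gauge on $D$ with the required property. This covers retracts and bilimits. For a product, take the product of the maps $g_t$ and the sum of the functions $w$. It remains to treat the generators.

On a finite poset, take $g_t=\id$ and $w(x)=2|\dn x|$.

On $D_C$, put $\tau_t(x)=x-ta$ for a fixed interior point $a$ of $C$, and let $\ell$ be a linear functional strictly positive on $C\setminus\{0\}$. On the formal balls of a metric space, put $\tau_t(x,r)=(x,r+t)$ and $\ell(x,r)=-r$. In both cases there is a constant $\Lambda$ such that, for elements other than $\bot$,
\[
        x\leq y\quad\Longrightarrow\quad\tau_{\Lambda(\ell(y)-\ell(x))}(y)\leq x.
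\]
For a cone this follows from compactness of $C\cap\{\ell=1\}$. For balls, symmetry of the metric gives $\Lambda=2$. Given $\eps,R>0$, put
\[
        g_t(x)=\tau_{\eps t}(x),\qquad w(x)=2+\Lambda(\ell(x)+R)/\eps
        \qquad\text{if }\ell(x)>-R,
\]
and put $g_t(x)=\bot$ and $w(x)=0$ elsewhere. This is a gauge, and $g_1$ increases to the identity as $\eps\to0$ and $R\to\infty$.

On $\V(P)$ we use the semigroup $(\Phi_t)_{t\geq0}$ of monotone maps constructed in \cite[Section~3]{CKLfva}. Its trajectories are continuous and never add mass. They remove mass at rate at least $1$ from each maximal point of the current support. An upper set $U$ of positive mass contains such a point, so
\[
        (\Phi_t\nu)(U)\leq\max\{\nu(U)-t,0\}.
\]
If $\mu\leq\nu$ and $s=\sum_U(\nu(U)-\mu(U))$, summed over all upper sets, it follows that $\Phi_s\nu\leq\mu$. Hence $g_t=\Phi_{\eps t}$ and $w(\mu)=\eps^{-1}\sum_U\mu(U)$ form a gauge, and $g_1$ increases to the identity as $\eps\to0$.
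\end{proof}

\subsection{The example}

A Banach space has the \emph{approximation property} if its identity can be approximated by finite-rank operators uniformly on compact sets. Enflo constructed a separable Banach space $Z$ without this property \cite{Enflo1973}. We take $Z$ real and, by the Banach--Mazur theorem, regard it as a closed subspace of $C[0,1]$. Put
\[
        E=C[0,1]\oplus Z,\qquad
        \|(a,z)\|=\bigl\||a|+|z|\bigr\|_\infty,\qquad
        (a,z)\geq0\iff a\geq|z|,
\]
and let $e=(1,0)$. The order is closed, and $\|h\|\leq t$ if and only if $-te\leq h\leq te$. In particular, a monotone path in $E$ is Riemann integrable, because its upper and lower sums differ in norm by at most a constant times the mesh.

Choose linearly independent vectors $e_0=e,e_1,e_2,\ldots$ with dense span $F$ and $\sum_i\|e_i\|<\infty$. Define the compact sets
\[
        K_0=\Bigl\{\sum_it_ie_i:|t_i|\leq1\Bigr\},\qquad K=K_0+[-1,1]e .
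\]
On $K$ put $d(x,y)=\inf\{t\geq0:x\leq y+te\}$. Then $d^s$ is the norm distance. By Lemma~\ref{lem:balls},
\[
        D_Z=\B(K,d)
\]
is a countably based FS-domain. The map $x\mapsto(x,0)$ is monotone on $K$, and $(x,r)\mapsto x-re$ is monotone on the balls.

\begin{lemma}\label{lem:family}
Suppose that $D_Z$ or $\V(D_Z)$ is rectifiable. For every $\eps\in(0,1)$ there are a decreasing family of monotone maps $G_t:K\to E$, $t\in[0,1]$, and a bounded monotone function $w:K\to\R$, such that $(G_t,w)$ satisfies \eqref{eq:gauge} and $\|G_t(x)-x\|\leq\eps$ for all $t,x$.
\end{lemma}

\begin{proof}
Let $x_1,\ldots,x_m$ be $\eps/3$-dense in $K$. For each $x\in K$, some $i$ satisfies
\[
        (x,\eps)\leq(x_i,2\eps/3)\ll(x_i,\eps/3)\leq(x,0).
\]
If $D_Z$ is rectifiable, the middle pairs give a gauge with $(x,\eps)\leq g_t(x,0)\leq(x,0)$ for all $x,t$. Let $G_t(x)$ be the image of $g_t(x,0)$ under $(y,r)\mapsto y-re$, and restrict $w$ to the balls of radius $0$.

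Suppose instead that $\V(D_Z)$ is rectifiable. The pairs $(1-\eps)\delta_{(x_i,2\eps/3)}\ll\delta_{(x_i,\eps/3)}$ give a gauge with
\[
        (1-\eps)\delta_{(x,\eps)}\leq g_t(\delta_{(x,0)})\leq\delta_{(x,0)}.
\]
Let $c=1+\max_K\|x\|$. Put $\iota(x,r)=x+(c-r)e$ for $r<1$, and $\iota=0$ elsewhere. This map is positive and monotone, and its values lie in a compact convex set $Q$ containing $0$. Its linear extension $\beta_0$ to simple valuations takes values in $Q$, and is monotone by the splitting lemma \cite{Jones1990}. Directed subsets of $Q$ converge to their suprema, so
\[
        \beta(\mu)=\sup\{\beta_0(\nu):\nu\ll\mu,\ \nu\text{ simple}\}
\]
defines a monotone map $\V(D_Z)\to E$. It satisfies $\beta(p\,\delta_{(x,r)})=p\,\iota(x,r)$ for $r<1$. Put $G_t(x)=\beta(g_t(\delta_{(x,0)}))-ce$, and restrict $w$ to the valuations $\delta_{(x,0)}$. Then $\|G_t(x)-x\|\leq(2c+1)\eps$, which suffices since $\eps$ is arbitrary.
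\end{proof}

\subsection{Linearization}

The next proof averages over a compact cube, a technique from the theory of Lipschitz-free spaces \cite{GodefroyKalton}. Godefroy and Ozawa used it to transfer Enflo's example to compact metric spaces \cite{GodefroyOzawa}.

\begin{lemma}\label{lem:linear}
Suppose that $D_Z$ or $\V(D_Z)$ is rectifiable. Then there are uniformly bounded operators $T_n$ on $E$, converging pointwise to the identity, and positive functionals $\lambda_n\in E^*$, such that
\begin{equation}\label{eq:dominated}
        0\leq T_nh\leq\lambda_n(h)\,e\qquad(h\geq0).
\end{equation}
\end{lemma}

\begin{proof}
Fix $\eps$, take $(G_t,w)$ from Lemma~\ref{lem:family}, and put $G(x)=\int_0^1G_t(x)\,dt$. Let $M=\operatorname{diam}K+2$. Suppose $x\leq y$ and $\delta=w(y)-w(x)\leq1$. By \eqref{eq:gauge},
\[
        G(y)-G(x)\leq\int_0^\delta G_t(y)\,dt-\int_{1-\delta}^1G_t(x)\,dt\leq M\delta\,e.
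\]
The bound $G(y)-G(x)\leq M\delta\,e$ is trivial when $\delta>1$. With $W=Mw$, we thus have
\begin{equation}\label{eq:increment}
        0\leq G(y)-G(x)\leq\bigl(W(y)-W(x)\bigr)e\qquad(x\leq y).
\end{equation}

Next we make these maps continuous. For $x\in K_0+[0,1]e$, put
\[
        \widetilde G(x)=\frac1\eps\int_0^\eps G(x-se)\,ds,
\]
and define $\widetilde W$ in the same way. The pair $(\widetilde G,\widetilde W)$ satisfies \eqref{eq:increment}, and $\|\widetilde G(x)-x\|\leq2\eps$. If $x,y\in K_0$ and $\theta=\|x-y\|\leq\eps$, then $y\leq x+\theta e$, so
\[
        \widetilde G(y)\leq\widetilde G(x+\theta e)\leq\widetilde G(x)+2\theta\eps^{-1}\sup_K\|G\|\;e .
\]
By symmetry $\widetilde G$ is continuous on $K_0$. The same argument applies to $\widetilde W$.

Let $\psi$ be a smooth probability density supported in $(-\frac12,\frac12)$. Let $\gamma$ be the countable product of the measures $\psi(t)\,dt$. For $h=\sum_ih_ie_i\in F$ with all $|h_i|\leq\frac12$, put
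\[
        \overline G(h)=\int\widetilde G\Bigl(h+\sum_it_ie_i\Bigr)\,d\gamma(t),
\]
and define $\overline W$ likewise. On the span of $e_0,\ldots,e_k$, a change of variables moves $h$ into the densities $\psi(t_i-h_i)$. Hence $\overline G$ and $\overline W$ are smooth near $0$ on each such span. Their derivatives at $0$ define linear maps $T:F\to E$ and $\lambda:F\to\R$.

Integrating and differentiating \eqref{eq:increment} gives $0\leq Th\leq\lambda(h)e$ for $0\leq h\in F$. The same construction applied to the identity map, in place of $\widetilde G$, returns the inclusion of $F$. Therefore
\[
        \|Te_i-e_i\|\leq2\eps\int|\psi'|\qquad(i\geq0).
\]
Positivity gives $\|T\|\leq\|Te\|$ and $\|\lambda\|\leq\lambda(e)$, so both maps extend continuously to $E$. The positive elements of $F$ are dense in the positive cone of $E$, since we may add small multiples of $e$. Thus \eqref{eq:dominated} holds on $E$. Letting $\eps$ run through a null sequence gives the required operators.
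\end{proof}

\begin{proposition}\label{prop:wild}
Neither $D_Z$ nor $\V(D_Z)$ is rectifiable.
\end{proposition}

\begin{proof}
Otherwise take $T_n$ and $\lambda_n$ from Lemma~\ref{lem:linear}. For $z\in Z$, let $S_nz$ be the $Z$-component of $T_n(0,z)$. The operators $S_n$ are uniformly bounded and converge pointwise to $\id_Z$. Hence $S_n^2\to\id_Z$ uniformly on compact sets. It suffices to show that each $S_n^2$ is a norm limit of finite-rank operators, for then $Z$ has the approximation property. We use the classical Grothendieck--Pietsch factorization argument.

Fix $n$, and let $\nu$ be the positive measure on $[0,1]$ representing $a\mapsto\lambda_n(a,0)$. The vectors $(|z|,z)$ and $(|z|,-z)$ are positive, and their difference is $2(0,z)$. By \eqref{eq:dominated},
\[
        \|S_nz\|\leq\tfrac12\bigl(\lambda_n(|z|,z)+\lambda_n(|z|,-z)\bigr)
        =\int|z|\,d\nu\leq\nu([0,1])^{1/2}\,\|z\|_{L^2(\nu)} .
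\]
Let $H$ be the closure of the image of $Z$ in $L^2(\nu)$, and let $J:Z\to H$ be the natural map. The estimate shows that $S_n=AJ$ for a bounded operator $A:H\to Z$.

If $(v_k)$ is orthonormal in $H$, Bessel's inequality gives $\sum_k|(Av_k)(\theta)|^2\leq\|A\|^2$ for every $\theta\in[0,1]$. Integrating,
\[
        \sum_k\|JAv_k\|^2\leq\|A\|^2\,\nu([0,1]).
\]
So $JA$ is a Hilbert--Schmidt operator on $H$, and hence a norm limit of finite-rank operators. The same is then true of $S_n^2=A(JA)J$.
\end{proof}

\section{Proofs of the main theorems and consequences}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A countably based FS-domain has a tower representation by Proposition~\ref{prop:FScoding} and Lemma~\ref{lem:coding}, and is then a retract of $\B(\T)$. Every retract of $\B(\T)$ is a countably based FS-domain by Lemma~\ref{lem:balls} and Theorem~\ref{thm:jung}. This proves (a). Part (b) follows from (a), Lemma~\ref{lem:coding} and Propositions~\ref{prop:RBcoding} and~\ref{prop:short}. Part (c) follows from Example~\ref{ex:square} and Lemma~\ref{lem:coding}.
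\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plotkin}]
For $f\ll\id_D$, let $k$ be given by Proposition~\ref{prop:kernel}. On basis elements, $k^\dagger$ takes values in the finite semilattice generated by $k(D)$. A finite set is closed under directed suprema, so $k^\dagger$ is finite-valued. Moreover, $(\eta f)^\dagger\leq k^\dagger\leq\id$. The maps $(\eta f)^\dagger$ form a directed family with supremum $\id$, so Lemma~\ref{lem:local} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wild}]
Take $D=D_Z$, and combine Lemma~\ref{lem:rectifiable} with Proposition~\ref{prop:wild}.
\end{proof}

\begin{corollary}[Generators for FS]\label{cor:generate}
The pointed FS-domains form the smallest class which contains the domains $\B(\T)$ and is closed under retracts and bilimits.
\end{corollary}

\begin{proof}
By Theorems~\ref{thm:main} and~\ref{thm:jung}, it suffices to show that every FS-domain $D$ is a bilimit of countably based FS-domains. For $f,g\ll\id_D$ there is $h\ll\id_D$ with $f,g\leq h^2$. Consider the nonempty countable sets $\mathcal A$ of maps way below $\id_D$ in which such an $h$ can always be found. They are directed under inclusion, and every $f\ll\id_D$ belongs to one of them. Each $\mathcal A$ is directed, and $p=\sup\mathcal A$ is idempotent. These idempotents form a directed family with supremum $\id_D$.

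Each image $p(D)$ is an FS-domain. For $f\in\mathcal A$, let $M_f$ be a finite set separating $f$ from the identity. If $a\ll b$ in $p(D)$, then $a\leq pf(b)\leq p(m)\leq b$ for some $f\in\mathcal A$ and $m\in M_f$. By interpolation, the countable set $\bigcup_fp(M_f)$ is a basis of $p(D)$.
\end{proof}

By the \emph{dimension} of an FS-domain we mean the covering dimension of its Lawson topology.

\begin{corollary}[Dimension]\label{cor:dimension}
Every countably based FS-domain is a retract of an FS-domain of dimension at most one. The FS-domains of dimension zero are the bifinite domains, so their retracts are the RB-domains. In particular, the least dimension of an FS-domain which is not RB is one.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:balls}, $\B(\T)$ is a compact metrizable space. It is the union of a point and the compact sets $X_\T\times[0,n]$, each of dimension one. The countable closed sum theorem \cite{Engelking} and Theorem~\ref{thm:main} give the first assertion.

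A bifinite domain has dimension zero, since $\up k$ is clopen for every compact element $k$. Conversely, let $D$ be an FS-domain of dimension zero with approximate identity $(u_i)$, and let $a\ll x$. Choose a clopen set $W$ with $x\in W\subseteq\Up a$.

We claim that $u_i(W)\subseteq W$ for some $i$. If not, choose $y_i\in W$ with $u_i(y_i)\notin W$. Along a subnet, $y_i\to y\in W$ and $u_i(y_i)\to z\notin W$. The order is closed, so $z\leq y$. If $c\ll c'\ll y$, then eventually $c\leq u_i(c')\leq u_i(y_i)$, so $c\leq z$. Hence $z=y$, a contradiction.

The nonempty compact set $W\cap\dn x$ has a minimal element $k$. For the index just found, $u_i(k)\in W\cap\dn k$, so $k=u_i(k)\ll k$. Thus $k$ is compact and $a\leq k\leq x$. So $D$ is algebraic, and hence bifinite.

Finally, a domain $\B(\T)$ which has the non-RB domain of Example~\ref{ex:square} as a retract cannot itself be RB.
\end{proof}

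\begin{corollary}[Nondeterministic and probabilistic retracts]\label{cor:kleisli}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every FS-domain is a retract of a bifinite domain in the Kleisli category of $\Pl$.
\item The FS-domain $D_Z$ is not a retract of any bifinite domain in the Kleisli category of $\V$. Neither $D_Z$ nor $\V(D_Z)$ belongs to $\omega\mathbf{FVA}$.
\item $\Pl(\V(D))$ is an RB-domain for every FS-domain $D$. In particular, RB-domains are closed under $\Pl\circ\V$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) By Theorem~\ref{thm:plotkin}, there are a bifinite domain $L$ and maps $s:\Pl(D)\to L$ and $r:L\to\Pl(D)$ with $rs=\id$. The Kleisli composite of $\eta_Ls\eta_D$ and $r$ is $\eta_D$.

(ii) A Kleisli retraction would make $\V(D_Z)$ a retract of $\V(L)$ with $L$ bifinite. But $\V(L)$ is a bilimit of domains $\V(P)$ with $P$ finite, contrary to Theorem~\ref{thm:wild}. By definition, the identity of a domain in $\omega\mathbf{FVA}$ is an increasing supremum of maps factoring through domains $\V(P)$ with $P$ finite \cite{CKLfva}. Such a domain is rectifiable by Lemma~\ref{lem:rectifiable}, so Proposition~\ref{prop:wild} applies.

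(iii) The domain $\V(D)$ is FS by \cite{XSZ}. Apply Theorem~\ref{thm:plotkin}.
\end{proof}

By contrast with (iii), RB-domains are not closed under $\V$ alone; see \cite[Section~1.2]{CKLfva}. We have not decided whether the converse of Theorem~\ref{thm:plotkin} holds, nor whether Theorem~\ref{thm:wild} remains true when $\mathcal G$ is also closed under function spaces.

\end{document}
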